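\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\End}{\operatorname{End}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\sect}[1]{\par\bigskip\bigskip\noindent{\bf #1}\par\nobreak\medskip}

\begin{document}

\begin{center}
{\bf A SHORT PROOF OF THE CROSSED PRODUCT THEOREM\\
FOR THE ALTERNATING GROUPS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf Abstract.}
\begin{quote}\small
Let $V=V_0\oplus V_1$ with $\dim V_0=\dim V_1$, and let $S_n$ act on
$V^{\otimes n}$ by signed permutations. Regev proved that passing from $S_n$
to $A_n$ halves the dimension of the image of the group algebra, and replaces
the centralizer by its crossed product with $\mathbb Z_2$. We read off both
statements from one observation: an alternating tensor product of two Pauli
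matrices anticommutes with every transposition. The proof uses no
representation theory, and it also works in odd characteristic.
\end{quote}

\sect{\S 0. Introduction.}

Let $V=V_0\oplus V_1$ be a nonzero, finite dimensional, $\mathbb Z_2$ graded
vector space over a field $F$, and let $n\ge2$. In the sign permutation action
$\varphi^*:FS_n\to\End_F(V^{\otimes n})$ of [BR], [Se], the transposition
$(j,j+1)$ acts as the operator $s_j$ which applies
\[
u\otimes v\longmapsto(-1)^{(\deg u)(\deg v)}\,v\otimes u
\qquad(u,v\text{ homogeneous}) \tag{0.1}
\]
in the places $j,j+1$, and leaves the other places alone. The groups
$A_n\subset S_n$ have the centralizers
\[
\cA_n=\End_{FA_n}(V^{\otimes n})\ \supseteq\ \cB_n=\End_{FS_n}(V^{\otimes n}).
\]
If $H$ is a group of automorphisms of an algebra $R$, the crossed product
$R\times FH$ is the space $R\otimes_FFH$ with the multiplication
$(r\otimes g)(r'\otimes g')=r\,g(r')\otimes gg'$.

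The following is the main theorem of [R], where it is Theorem 2 and is proved
in characteristic zero.

\head{Theorem 1 (Regev. See Theorem 1.1).}
Assume that $\operatorname{char}F\ne2$ and $\sqrt{-1}\in F$, for example
$F=\mathbb C$. If $\dim V_0=\dim V_1$, then
\[
\dim\varphi^*(FS_n)=2\dim\varphi^*(FA_n)
\qquad\text{and}\qquad
\dim\cA_n=2\dim\cB_n. \tag{0.2}
\]
Furthermore $\cA_n\cong\cB_n\times FH$, where $H=\{1,\omega\}$ and $\omega$
is an automorphism of $\cB_n$ of order two.

\medskip
In [R] the two equalities (0.2) have separate proofs. The first comes from the
hook theorem of [BR], together with the splitting of the irreducible $S_n$
modules over $A_n$. The second, by an argument of Olshanski, comes from a
signed identification of $\End_F(V^{\otimes n})$ with $\End_F(V)^{\otimes n}$,
a lemma of Sergeev, and a comparison of symmetric and antisymmetric tensors
over $\End_F(V)$. The crossed product is then obtained by counting dimensions.
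Mitsuhashi [M] extended the theorem to Hecke algebras. His comparison of the
two images [M, Theorem 6.1] also goes through their decompositions as
semisimple algebras.

Section 1 contains the whole of the present proof. It uses two anticommuting
involutions, $s_1$ and $T$. Commutation with $s_1$ splits the centralizer
$\cA_n$ into two halves, which $T$ interchanges. Commutation with $T$ splits
the image $\varphi^*(FS_n)$ into two halves, which $s_1$ interchanges. The
operator $T$ is an ordinary tensor product of involutions of $V$. So $T^2=1$
needs no computation, and the only sign to be checked lives on $V\otimes V$.

Section 2 is a supplement. It removes the square root from the hypotheses, by
a different choice of $T$.

\head{Theorem 2 (See Proposition 2.1).}
The conclusions of Theorem 1 hold over every field in which $2n\ne0$, and in
particular over every field of characteristic zero.

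\head{Remark.}
Up to a scalar, $T$ is the operator of [R, Lemma 1.8], which belongs to
Olshanski's argument (see Remark 1.3). The relation between interchanging
$V_0$ with $V_1$ and twisting by the sign character also underlies [BK].
Splitting $\cA_n$ into an even and an odd part is standard Clifford theory;
see [GPS, Lemma 2.1], and compare [CR, \S11C] and [M]. What this note
contributes is the use of $T$ on the images, which removes all the
representation theory, and the factored form of $T$, which removes the sign
calculus. None of the results just cited is used below.

\sect{\S 1. The case $\dim V_0=\dim V_1$.}

In this section the hypotheses are those of Theorem 1. Write $i=\sqrt{-1}$ and
$s=s_1$. We prove Theorem 1 in the following explicit form.

\head{Theorem 1.1.}
There is an operator $T\in\cA_n$ with $T^2=1$ such that
\begin{itemize}
\item[(a)] $\varphi^*(FS_n)=\varphi^*(FA_n)\oplus\varphi^*(FA_n)\,s$;
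\item[(b)] $\cA_n=\cB_n\oplus\cB_nT$;
\item[(c)] $\omega(b)=TbT$ defines an automorphism of $\cB_n$ of order two,
and for $H=\{1,\omega\}$ the map $b\otimes\omega^k\mapsto bT^k$ is an algebra
isomorphism $\cB_n\times FH\to\cA_n$.
\end{itemize}
Since $s$ and $T$ are invertible, (a) and (b) give (0.2).

\medskip
To define $T$, identify $V_0$ with $V_1$, and consider the Pauli matrices
\[
X=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
Y=\begin{pmatrix}0&-i\\i&0\end{pmatrix}
\]
as block matrices acting on $V_0\oplus V_1$. Write $\bar v=Xv$. Then
$Yv=i\bar v$ for even $v$, and $Yv=-i\bar v$ for odd $v$. Put
\[
T=\cdots\otimes Y\otimes X\otimes Y\otimes X
\qquad(n\text{ alternating factors}).
\]
Tensor products of operators are the ordinary ones, with no signs.

\head{Lemma 1.2.}
$T^2=1$, and $Ts_j=-s_jT$ for all $j$. Also, $T$ does not centralize $\cB_n$.

\head{Proof.}
Since $X^2=Y^2=1$, we have $T^2=1$.

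Only the places $j,j+1$ matter when comparing $Ts_j$ with $s_jT$. There $T$
has one factor $X$ and one factor $Y$. For homogeneous $u,v$, both products
send $u\otimes v$ to $\bar v\otimes\bar u$, multiplied by a sign from (0.1)
and by a factor $\pm i$ from $Y$.
\begin{itemize}
\item If $\deg u=\deg v$, the factors from $Y$ agree. The signs from (0.1) are
opposite, because exactly one of the pairs $(u,v)$, $(\bar u,\bar v)$ consists
of odd vectors.
\item If $\deg u\ne\deg v$, both signs from (0.1) are $+1$. The factors from
$Y$ are opposite, because $Y$ is applied to $u$ in one product and to $v$ in
the other.
\end{itemize}
Hence $Ts_j=-s_jT$.

Finally, let $e$ be the projection of $V$ onto $V_0$ along $V_1$. Then
$e^{\otimes n}\in\cB_n$ by (0.1), while
$Te^{\otimes n}T=(1-e)^{\otimes n}\ne e^{\otimes n}$. \qed

\head{The proof of Theorem 1.1.}
By Lemma 1.2, $T$ commutes with the even permutations and anticommutes with
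the odd ones. In particular $T\in\cA_n$.

\smallskip
(a) The two summands span $\varphi^*(FS_n)$. The first commutes with $T$ and
the second anticommutes with $T$. An element $x$ of both therefore satisfies
$2xT=0$, so $x=0$.

\smallskip
(b) As $A_n$ is normal in $S_n$, the involution $a\mapsto sas$ preserves
$\cA_n$. So $\cA_n$ is the direct sum of its $+1$ and $-1$ eigenspaces. The
$+1$ eigenspace is $\cB_n$, since $A_n$ and $(1,2)$ generate $S_n$. Right
multiplication by $T$ interchanges the two eigenspaces, since $sTs=-T$ and
$T^2=1$. So the $-1$ eigenspace is $\cB_nT$.

\smallskip
(c) If $b$ commutes with all the $s_j$, then so does $TbT$. Thus $\omega$ is
an automorphism of $\cB_n$, and its order is two by Lemma 1.2. The map in (c)
is bijective by (b). It is multiplicative because
\[
(bT^k)(b'T^l)=b\,\omega^k(b')\,T^{k+l}. \tag*{\qedsymbol}
\]

\head{Remark 1.3.}
The operator of [R, Lemma 1.8] is
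\[
v_1\otimes\cdots\otimes v_n\longmapsto
(-1)^{\sum_m(n-m)\deg v_m}\;\bar v_1\otimes\cdots\otimes\bar v_n ,
\]
and $T$ is $i^{\lfloor n/2\rfloor}$ times this operator. Since
$\lfloor n/2\rfloor\equiv\binom n2\pmod 2$, Theorem 1.1(c) recovers the
automorphism and the isomorphism of [R, Theorem 1.12].

\sect{\S 2. The case $\sqrt{-1}\notin F$.}

The proof of Theorem 1.1 used only Lemma 1.2 and the invertibility of $2$.
Theorem 2 is therefore a consequence of

\head{Proposition 2.1.}
Let $F$ be any field in which $2n\ne0$, and let $\dim V_0=\dim V_1$. Then some
$T\in\End_F(V^{\otimes n})$ has the three properties listed in Lemma 1.2.

\head{Proof.}
We use the Clifford generators of Sergeev [Se], in the Jordan--Wigner
form [JW]. Keep $X$ as above, let $Zv=(-1)^{\deg v}v$, and put
\[
c_m=Z^{\otimes(m-1)}\otimes X\otimes1^{\otimes(n-m)}\quad(1\le m\le n),
\qquad p=Z^{\otimes n}.
\]
These are $n+1$ pairwise anticommuting involutions, because $X^2=Z^2=1$ and
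$XZ=-ZX$. By (0.1), $s_j$ commutes with $p$, and with $c_m$ for $m\ne j,j+1$.
Also $s_jc_j=c_{j+1}s_j$: in the places $j,j+1$, both sides send $u\otimes v$
to $(-1)^{(1+\deg u)\deg v}\,v\otimes\bar u$. So conjugation by $s_j$
interchanges $c_j$ and $c_{j+1}$.

Let $U=c_1\cdots c_n$ and $D=c_1+\cdots+c_n$. It follows that $U$ anticommutes
with every $s_j$, that $p,D\in\cB_n$, and that
\begin{gather*}
U^2=\pm1,\qquad D^2=n,\qquad pD=-Dp,\\
pU=(-1)^nUp,\qquad DU=(-1)^{n-1}UD.
\end{gather*}
Define $z\in\cB_n$ by
\[
z=p\quad(n\text{ odd}),\qquad
z=\frac{(n+1)+(n-1)p}{2n}\,D\quad(n\text{ even}).
\]
In both cases $zU=-Uz$ and $z^2=1$; for even $n$ the latter reads
\[
z^2=\frac{(n+1)^2-(n-1)^2}{4n^2}\,D^2=1.
\]
Hence $(zU)^2=-U^2$, and one of $U$, $zU$ has square $1$. Call it $T$. It
anticommutes with every $s_j$. It also anticommutes with the invertible element
$z\in\cB_n$, so it does not centralize $\cB_n$. \qed

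\bigskip\bigskip
\centerline{\bf References}
\medskip
\begingroup
\setlength{\parindent}{0pt}\setlength{\parskip}{5pt}

[BR] Berele A., Regev A., Hook Young diagrams with applications to
combinatorics and to representations of Lie superalgebras, {\it Adv. Math.}
{\bf 64} (1987) 118--175.

[BK] Brundan J., Kujawa J., A new proof of the Mullineux conjecture,
{\it J. Algebraic Combin.} {\bf 18} (2003) 13--39.

[CR] Curtis C. W., Reiner I., Methods of representation theory, Vol.~I, Wiley,
New York, 1981.

[GPS] Geetha T., Prasad A., Srivastava S., Schur algebras for the alternating
group and Koszul duality, {\it Pacific J. Math.} {\bf 306} (2020) 153--184;
arXiv:1902.02465.

[JW] Jordan P., Wigner E., \"Uber das Paulische \"Aquivalenzverbot,
{\it Z. Phys.} {\bf 47} (1928) 631--651.

[M] Mitsuhashi H., Schur--Weyl reciprocity for the $q$-analogue of the
alternating group, arXiv:math/0601607.

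[R] Regev A., Double centralizing theorems for the alternating groups,
{\it J. Algebra} {\bf 250} (2002) 335--352. Statement numbers refer to
arXiv:math/0106072.

[Se] Sergeev A., The tensor algebra of the identity representation as a module
over the Lie superalgebras $gl(n,m)$ and $Q(n)$, {\it Math. USSR Sbornik}
{\bf 51} (1985) 419--427.

\endgroup
\end{document}
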